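# Matching Separable Permutations: In Subquartic Time and Cubic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given permutations $P$ and $T$ of lengths $k$ and $n$, the permutation pattern matching problem asks whether some subsequence of $T$ is ordered in the same way as $P$. The problem is NP-complete, and its classical tractable case is that of a separable pattern $P$. Ibarra [*Inf. Process. Lett.* 1997] solved this case in $O(kn^4)$ time. The space has since been reduced to $O(n^3\log k)$, but the time bound has stood. Let $\omega$ denote the exponent of matrix multiplication. We give a deterministic algorithm that uses $O(n^3)$ space and time

$$O\big(kn^{(13+\omega)/4+\varepsilon}\big),$$

which is $O(kn^{3.85})$ for small $\varepsilon$. We also show that Ibarra's bound is essentially optimal for combinatorial algorithms under the combinatorial clique conjecture. Finally, any algorithm polynomially faster than $kn^3$ would give an exponential speedup for satisfiability of branching programs.

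## 1 Introduction

Let $P$ and $T$ be permutations of lengths $k\le n$, called the *pattern* and the *text*. We say that $P$ *occurs* in $T$ if $T$ has a subsequence whose entries have the same relative order as those of $P$. The *direct sum* $P_1\oplus P_2$ consists of a copy of $P_1$ followed by a copy of $P_2$ on larger values. In the *skew sum* $P_1\ominus P_2$ the second copy is on smaller values. A permutation is *separable* if it can be built from the permutation $1$ by these two operations. The *separable pattern matching problem* is to decide whether a separable pattern occurs in an arbitrary text. For example, $2143=(1\ominus1)\oplus(1\ominus1)$ occurs in $315264$ as the subsequence $3154$.

Separable patterns include the stack-sortable permutations, and they have a special place in the complexity of pattern matching. Suppose that the pattern is required to avoid one fixed permutation. Jelínek and Kynčl [15] showed that matching is then NP-complete except in a few cases, and in each of those cases all admissible patterns are separable.

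Bose, Buss, and Lubiw [9] proved the general problem NP-complete and solved the separable case in $O(kn^6)$ time. Ibarra [14] improved this to $O(kn^4)$ time and $O(kn^3)$ space. Albert et al. [3] gave another polynomial algorithm, and Neou, Rizzi, and Vialette [19] reduced the space of Ibarra's algorithm to $O(n^3\log k)$. To our knowledge, neither a better running time nor a conditional lower bound was known. We prove both.

**Theorem 1.** *For every $\varepsilon>0$, separable pattern matching can be solved deterministically in $O(kn^{(13+\omega)/4+\varepsilon})$ time and $O(n^3)$ space.*

With $\omega<2.372$ [4] the time is $O(kn^{3.843})$. The matrix multiplication bounds in the recent preprints [20, 22] lower it to $O(kn^{3.795})$; see Section 4.4.

Our second result shows that fast matrix multiplication is probably necessary. The *combinatorial clique conjecture* (see [1]) states that for no constants $\ell\ge3$ and $\delta>0$ can a combinatorial algorithm detect an $\ell$-clique in an $M$-vertex graph in $O(M^{\ell-\delta})$ time. As usual, "combinatorial" is an informal term that excludes fast matrix multiplication. The reductions themselves apply to all algorithms.

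**Theorem 2.** *Fix $\gamma,\varepsilon\in(0,1]$ and consider separable pattern matching with $k\le n^\gamma$.*

*(i) If it can be solved in $O(n^{4+\gamma-\varepsilon})$ time, then for some constant $\ell\ge3$ we can detect $\ell$-cliques in $O(M^{(1-\varepsilon/10)\ell})$ time by a combinatorial reduction.*

*(ii) If it can be solved in $O(n^{3+\gamma-\varepsilon})$ time, then for some $\delta>0$ we can decide satisfiability of deterministic branching programs with $\nu$ variables and $2^{\delta\nu}$ nodes in $O(2^{(1-\delta)\nu})$ time.*

Under the conjecture, the combinatorial complexity of the problem is therefore $kn^{4-o(1)}$ for every polynomial relation between $k$ and $n$. For unrestricted algorithms a gap remains between Theorems 1 and 2(ii).

Branching programs were proposed as a source of hardness by Abboud et al. [2]. They simulate Boolean formulas, including CNF formulas of unbounded width. We use them in place of the strong exponential time hypothesis because subexponential algorithms for bounded-width CNF formulas have recently been announced (see [16]).

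### 1.1 Techniques

The algorithms in [9, 14, 19] plot $T$ in the plane and find, for each subexpression of $P$, the rectangles in which it occurs. A rectangle is a pair of corners, so this information is a relation on the $n\times n$ grid. A direct sum corresponds to the product of two such relations. The relations are monotone, so $O(n^3)$ numbers describe one. Ibarra computes each number of a product in $O(n)$ time.

We compute the product on successively finer grids. At each resolution we keep a small set of active regions that may contain a minimal rectangle. We then consider every possible middle corner $w$. If $w$ contributes to few active regions, we can afford to follow it to the next resolution. Otherwise we settle all of those regions by dominance products and remove them. Each such step removes many regions, so there are few of these steps.

Related ideas have been used for $(\min,+)$ products. Bringmann et al. [10] combine a coarse approximation with matrix products around selected witnesses. Chan, Vassilevska Williams, and Xu [11] use dominance and equality products for entries that share a witness. These methods rely on additive structure, which our relations lack. For the space bound we use a technique of Bille and Gørtz [8]: recurse first on the child with most leaves, and store the waiting results as bit strings.

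For the lower bounds we encode a vector $x$ by the corner $(x,s-x)$. A conservation law forces all corners to use the same vector $s$. The three corners of a product then encode four independent vectors $x,y,z,s$, and a position in the pattern encodes a fifth. To force each part of the pattern into its intended part of the text we use inflated points as anchors, as is common in hardness proofs for permutations [15]. Our anchors must be short and separable, and we obtain them from a deletion code.

We work on a word RAM with words of $\Theta(\log n)$ bits and measure space in words.

### 1.2 Related Work

Guillemot and Marx [13] showed that every fixed pattern can be found in linear time. Hence the pattern length must grow in any bound such as Theorem 2. For general patterns, Berendsohn, Kozma, and Marx [7] obtained $n^{k/4+o(k)}$ time, and Gaspers [12] recently lowered the constant $1/4$. If the text is also separable, $O(kn^2)$ time suffices [19]. Ben-Eliezer and Even [6] study data structures for detecting short patterns inside query rectangles.

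### 1.3 Outline

Section 2 fixes notation. Section 3 reduces the problem to products of monotone relations, and Section 4 computes these products and proves Theorem 1. Section 5 proves Theorem 2.

## 2 Notation and Definitions

We write $[m]=\{0,\dots,m-1\}$.

**Permutations and Point Sets.** We identify a permutation $T$ with the points $(i,T(i))$, $1\le i\le |T|$. Conversely, any finite point set with distinct $x$-coordinates and distinct $y$-coordinates determines a permutation. To *inflate* a point by a permutation $Z$ is to replace it by a tiny copy of $Z$, called a *block*. A point outside a block has the same position relative to all points of the block.

A permutation is *$\oplus$-decomposable* if it is a direct sum of two nonempty permutations, and similarly for $\ominus$. No permutation is both, as a comparison of its first and last entries shows. A subset of a sum that meets two summands is decomposable with the same sign. This gives the following fact.

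**Proposition 1.** *An occurrence of a $\oplus$-decomposable pattern in a skew sum lies in a single summand. The same holds with $\oplus$ and $\ominus$ exchanged.*

**Monotone Relations.** Let $N$ be the smallest power of two greater than $n$. The *grid* is $G=[N]^2$, ordered componentwise. A relation $A\subseteq G\times G$ is *monotone* if $(u,v)\in A$, $u'\le u$, and $v\le v'$ imply $(u',v')\in A$. A pair $(u,v)\in A$ is *minimal* if no other pair $(u',v')\in A$ has $u\le u'$ and $v'\le v$. The *product* and the *mirror* are the monotone relations

$$A\circ B=\{(u,v)\mid (u,w)\in A\text{ and }(w,v)\in B\text{ for some }w\in G\},$$

$$A^*=\{((a,b),(c,d))\mid((a,N-1-d),(c,N-1-b))\in A\}.$$

**Tables.** Following [14], we represent $A$ by its *table* $A[u,x]=\min\{y\mid(u,(x,y))\in A\}$, where $\min\emptyset=N$. The table has $N^3$ entries and answers membership queries in constant time.

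**Lemma 1.** *Let $A$ be monotone. Each of the following can be done in $O(N^3)$ space.*

*(i) The table of $A^*$ can be computed from that of $A$ in $O(N^3\log N)$ time.*

*(ii) Given a stream of $r$ pairs of $A$ that includes all minimal pairs, the table of $A$ can be computed in $O(N^3+r)$ time.*

*(iii) The table can be packed into $O(N^3)$ bits, and unpacked, in $O(N^3)$ time.*

*Proof.* For (i), find each entry by binary search. For (ii), initialize all entries to $N$. For each pair $(u,(x,y))$, replace entry $[u,x]$ by $y$ if $y$ is smaller. Then take running minima along the three axes, in order of decreasing $u_1$, decreasing $u_2$, and increasing $x$. For (iii), each row $A[u,\cdot]$ is nonincreasing with values between $0$ and $N$. Writing its differences in unary takes $O(N)$ bits. ∎

## 3 Computing Occurrences

For $u,v\in G$, the *rectangle* $(u,v)$ contains the text points $(i,T(i))$ with $u_1<i\le v_1$ and $u_2<T(i)\le v_2$. Let $\mathrm{occ}(P)$ be the set of rectangles that contain an occurrence of $P$. This relation is monotone, and $P$ occurs in $T$ iff $((0,0),(n,n))\in\mathrm{occ}(P)$.

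We first compute an expression for $P$ in terms of $1$, $\oplus$, and $\ominus$, which takes linear time [9]. We then evaluate it as follows.

**Procedure Occ($P$)**

1. If $P=1$, apply Lemma 1(ii) to the $n$ pairs $((i-1,T(i)-1),(i,T(i)))$ and return the result.
2. Otherwise $P$ has two operands $P_1$ and $P_2$. Compute $A=\mathrm{Occ}(P_1)$ and $B=\mathrm{Occ}(P_2)$, starting with the longer operand. Keep the first table packed while computing the second.
3. If $P=P_1\oplus P_2$, return $A\circ B$. If $P=P_1\ominus P_2$, return $(A^*\circ B^*)^*$.

**Lemma 2.** *$\mathrm{Occ}(P)$ returns $\mathrm{occ}(P)$. If a product takes $t(N)$ time and $O(N^3)$ space, then $\mathrm{Occ}(P)$ takes $O(k(t(N)+N^3\log N))$ time and $O(N^3)$ space.*

*Proof.* The case $P=1$ is immediate. The rectangle $(u,v)$ contains $P_1\oplus P_2$ iff there is a grid point $w$ such that $(u,w)$ contains $P_1$ and $(w,v)$ contains $P_2$. Mirroring reflects the picture vertically and turns skew sums into direct sums. Correctness follows by induction.

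There are $2k-1$ calls, which gives the time bound. A call holds a table during a recursive call only while it works on its shorter operand, which has at most half its length. Hence at most $\log_2 k$ tables are waiting at any time. Together they occupy $O(N^3\log k)$ bits, which is $O(N^3)$ words. ∎

## 4 A Faster Matching Algorithm

We now compute $C=A\circ B$ from the tables of two monotone relations.

The *dominance product* of $N\times N$ integer matrices $\alpha$ and $\beta$ records, for all $i$ and $j$, whether $\alpha[i,x]\le\beta[x,j]$ for some $x$. Let $D(N)$ be a time bound for computing it, with $N^2\le D(N)=O(N^3)$.

**Lemma 3 (Matoušek [18]).** *For every $\varepsilon>0$, the dominance product can be computed deterministically in $O(N^{(3+\omega)/2+\varepsilon})$ time.*

### 4.1 Preprocessing

For $g=1,2,4,\dots,N$, partition $G$ into aligned $g\times g$ squares, called the *cells* at level $g$. We index them by $[N/g]^2$. A *box* at level $g$ is a pair $(U,V)$ of such cells, viewed as the set $U\times V$. The boxes form a tree under inclusion. The root is at level $N$, and each internal node has 16 children.

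A *line* is a maximal set of boxes at one level of the form $(U+(i,i),V-(i,i))$, ordered by increasing $i$. The lines partition the boxes. The last box of a line has a coordinate of $U$ equal to $N/g-1$ or a coordinate of $V$ equal to $0$. Hence level $g$ has at most $4(N/g)^3$ lines, and we can compute an index for the line of a box in constant time.

For $w\in G$, let $X_w$ be the set of maximal elements of $\{u\mid(u,w)\in A\}$, and let $Y_w$ be the set of minimal elements of $\{v\mid(w,v)\in B\}$. We say that $w$ *touches* a box if the box meets $X_w\times Y_w$. A point that touches a box also touches its parent. Since $X_w\times Y_w\subseteq C$, every touched box contains a pair of $C$.

**Proposition 2.** *Let $(u,v)$ be a minimal pair of $C$, and let $Q$ be a box containing it. Then some point touches $Q$, and no point touches a later box on the line of $Q$.*

*Proof.* Choose $w$ with $(u,w)\in A$ and $(w,v)\in B$. Minimality gives $u\in X_w$ and $v\in Y_w$, so $w$ touches $Q$. Every pair $(u',v')$ in a later box has $u<u'$ and $v'<v$, and is therefore not in $C$. ∎

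We compute $X_w$ and $Y_w$ by a binary search in each grid column, followed by a scan. Both sets are antichains. Each of them therefore meets at most one cell on every diagonal $\{U+(i,i)\}$, and fewer than $2N/g$ cells at level $g$. For each $w$ and $g$ we store these cells in arrays indexed by diagonal. We can then test in constant time whether $w$ touches a box.

We also compute by binary search the values

$$\beta[x,v]=\max\{y\mid((x,y),v)\in B\},\qquad\text{where }\max\emptyset=-1.$$

The preprocessing takes $O(N^3\log N)$ time. It takes $O(N^3)$ space, since $\sum_g N/g<2N$.

### 4.2 Implementation of the Product

The algorithm *reports* pairs of $C$ to the stream of Lemma 1(ii). It uses the following subroutine.

**Procedure Resolve($w,g$)**

1. Let $\mathcal U$ and $\mathcal V$ be the unions of the level-$g$ cells that meet $X_w$ and $Y_w$, respectively. Each has fewer than $2Ng$ points. Split each into at most $2g$ groups of at most $N$ points.
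2. For each pair of groups, use one dominance product to find all $(u,v)$ with $A[u,x]\le\beta[x,v]$ for some $x$. Report these pairs.

The main procedure marks some boxes as *active*. Let $\mathrm{Cand}(w,g)$ be the set of level-$g$ boxes that are touched by $w$ and have an active parent. The integer parameter $\theta\ge1$ is chosen in Section 4.4.

**Procedure Product($A,B$)**

1. Make the root active.
2. For $g=N/2,N/4,\dots,1$:
   - (a) For every $w\in G$, list $\mathrm{Cand}(w,g)$. On each line that contains a listed box, activate the listed box that is latest on the line.
   - (b) For every $w\in G$ in turn, list $\mathrm{Cand}(w,g)$ again. If more than $\theta$ of these boxes are currently active, call $\mathrm{Resolve}(w,g)$ and deactivate all of them.
3. Report the single pair in each active box at level $1$. Return the table built from the reported pairs.

### 4.3 Correctness of the Product

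**Lemma 4.** *$\mathrm{Resolve}(w,g)$ reports only pairs of $C$. It reports every pair of $C$ that lies in a level-$g$ box touched by $w$.*

*Proof.* These boxes are contained in $\mathcal U\times\mathcal V$. By monotonicity, $(u,(x,y))\in A$ iff $A[u,x]\le y$, and $((x,y),v)\in B$ iff $y\le\beta[x,v]$. Thus $(u,v)\in C$ iff $A[u,x]\le\beta[x,v]$ for some $x$. ∎

**Lemma 5.** *Once level $g$ has been processed, the following hold.*

*(i) Every point $w$ touches at most $\theta$ active boxes at level $g$.*

*(ii) Every minimal pair of $C$ has been reported or lies in an active box at level $g$.*

*Proof.* Both statements hold for $g=N$. Let $g<N$.

An active box has an active parent. Hence every active level-$g$ box touched by $w$ belongs to $\mathrm{Cand}(w,g)$. After the turn of $w$ in step 2(b), at most $\theta$ of these are active, and no box at this level is activated later. This proves (i).

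For (ii), consider a minimal pair that was not reported before this iteration, and let $Q$ be its box at level $g$. The parent of $Q$ is active by induction. By Proposition 2, step 2(a) lists $Q$ and lists no later box on its line. Hence $Q$ becomes active. If step 2(b) deactivates $Q$, then the pair is reported by Lemma 4. ∎

An active box at level $1$ is touched, so its single pair belongs to $C$. Thus the procedure reports only pairs of $C$, and by Lemma 5(ii) it reports all minimal ones. It therefore returns the table of $C$.

### 4.4 Complexity of the Matching Algorithm

**Lemma 6.** *The product of two monotone relations can be computed in $O(N^{5/2}D(N)^{1/2}\log^2N)$ time and $O(N^3)$ space.*

*Proof.* To list $\mathrm{Cand}(w,g)$, descend from the root through the active boxes touched by $w$. By Lemma 5(i) there are at most $\theta$ of them at each level above $g$, so this takes $O(\theta\log N)$ time. Over all $w$ and $g$ the listing takes $O(N^2\theta\log^2N)$ time.

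At level $g$ we activate at most one box per line, hence at most $4(N/g)^3$ boxes. Each call to Resolve is followed by the deactivation of more than $\theta$ of them. Each call costs $O(g^2D(N))$, including the reporting. All calls together therefore take time

$$\sum_g\frac{4(N/g)^3}{\theta}\cdot O(g^2D(N))=O\!\left(\frac{N^3D(N)}{\theta}\right).$$

Choosing $\theta=\lceil\sqrt{ND(N)}\,\rceil$ gives the time bound, which also covers the preprocessing.

We store the latest listed box, and then the active box, in an array indexed by lines. These arrays use $O(\sum_g(N/g)^3)=O(N^3)$ words. Each candidate list and each dominance product uses $O(N^3)$ space and is discarded after use. ∎

Lemmas 2, 3, and 6 give the exponent $5/2+(3+\omega)/4=(13+\omega)/4$. This proves Theorem 1.

Any faster dominance product improves the bound. In particular, Yuster's algorithm [23] with the rectangular matrix multiplication bounds of [22] has $D(N)=O(N^{2.5886})$. The matching time is then $O(kn^{3.795})$.

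## 5 Lower Bounds

We reduce both source problems to the following one. A *program* has states $[M]$, start state $0$, a set of accepting states, and at most $M$ steps. Each step reads one prescribed input coordinate, whose value is in $[M]$, and updates the state according to a table.

Fix constants $1\le c'\le c$. In the *three-program problem* we are given programs

$$\Pi_1(x,y,s,a),\qquad\Pi_2(y,z,s,a),\qquad\Pi_3(x,z,s,a).$$

We must decide whether some $x,y,z,s\in[M]^c$ and $a\in[M]^{c'}$ are accepted by all three. In this section constant factors may depend on $c$, but exponents written $O(1)$ are absolute.

### 5.1 Networks

Order $\mathbb Z^{c+1}$ lexicographically, and note that this order is invariant under translation. A *tile* is a finite set of tuples $(l,b,r,t)$ of vectors in $\mathbb Z^{c+1}$. The letters stand for left, bottom, right, and top. A *run* is a possibly empty sequence of tuples in which each of the four components is nondecreasing.

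A *network* is an expression in $\oplus$ and $\ominus$ whose leaves are tiles. Replacing each leaf by $1$ gives a separable permutation, the *shape*. The shape orders the leaves horizontally and vertically. A *solution* picks one tuple from every leaf such that

- the $r$ of each leaf is at most the $l$ of the next leaf to the right, and
- the $t$ of each leaf is at most the $b$ of the next leaf above.

These constraints resemble those of grid tiling with $\le$ [17]. A solution is *tight* if all of them are equalities. Its *ports* are the $l$ of the leftmost leaf, the $b$ of the lowest, the $r$ of the rightmost, and the $t$ of the highest. Let $\mathrm{rel}(\mathcal N)$ be the set of port tuples of tight solutions of $\mathcal N$. By definition,

$$\mathrm{rel}(\mathcal N\oplus\mathcal N')=\{(l,b,r,t)\mid\exists p,q:\ (l,b,p,q)\in\mathrm{rel}(\mathcal N),\ (p,q,r,t)\in\mathrm{rel}(\mathcal N')\},\tag{1}$$

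$$\mathrm{rel}(\mathcal N\ominus\mathcal N')=\{(l,b,r,t)\mid\exists p,q:\ (l,q,p,t)\in\mathrm{rel}(\mathcal N),\ (p,b,r,q)\in\mathrm{rel}(\mathcal N')\}.\tag{2}$$

A tuple is *balanced* if $l+b=r+t$.

**Proposition 3.** *If all tuples of a network are balanced, then every solution whose four ports are zero is tight.*

*Proof.* Sum $l+b-r-t$ over the chosen tuples. The sum is zero. Since the ports are zero, it also equals the sum of the slacks of all constraints. The slacks are nonnegative, so all of them are zero. ∎

### 5.2 From Programs to Networks

Number the coordinates $0,\dots,c$, with unit vectors $e_0,\dots,e_c$. We call coordinate $0$ the *tag*, and regard vectors in $[M]^c$ as having tag $0$. Let

$$\Omega=\{p\in\mathbb Z^{c+1}: |p_0|\le M^4\text{ and }|p_i|\le M\text{ for }1\le i\le c\}.$$

Thus $|\Omega|=O(M^{c+4})$. A *rule* $(F,F',d)$ consists of two sets $F,F'\subseteq\Omega$ and a vector $d$. We describe $F$ by a condition on $p$ and $F'$ by a condition on $q$.

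**Lemma 7.** *For every list of rules there is a network of a fixed shape with four leaves, called its* gate, *whose relation is*

$$\{(p,q,p+d,q-d)\in\Omega^4\mid(F,F',d)\text{ is a rule},\ p\in F,\ q\in F'\}.$$

*Its tuples are balanced. Each tile is a single run or a union of one run per rule, and each run has at most $|\Omega|$ tuples.*

*Proof.* For the $j$th rule, put the run $\{(p,\,je_0+d,\,je_0,\,p+d)\mid p\in F\}$ in a tile $E_1$. Put the run $\{(je_0,\,q,\,q-d,\,je_0+d)\mid q\in F'\}$ in a tile $E_2$. By (2), a tight solution of $E_1\ominus E_2$ uses the same rule in both tiles. Its relation therefore consists of the tuples $(p,q,q-d,p+d)$.

Let $E_3=\{(p,0,0,p)\mid p\in\Omega\}$ and $E_4=\{(0,q,q,0)\mid q\in\Omega\}$. The relation of $E_3\ominus E_4$ consists of the tuples $(p,q,q,p)$ with $p,q\in\Omega$. By (1), the network $(E_1\ominus E_2)\oplus(E_3\ominus E_4)$ is as required. ∎

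We say that $\mathcal N$ *represents* a set $R$ of triples of vectors in $[M]^c$ if

$$\mathrm{rel}(\mathcal N)=\{(x,\ s-x,\ y,\ s-y)\mid(x,y,s)\in R\}.$$

If $\mathcal N$ and $\mathcal N'$ represent $R$ and $R'$, then by (1) the network $\mathcal N\oplus\mathcal N'$ represents

$$\{(x,z,s)\mid\exists y:\ (x,y,s)\in R,\ (y,z,s)\in R'\}.\tag{3}$$

For $1\le i\le c$, let $\Phi_i$ be the gate with the rules

$$\big(p_0=0\wedge p_i=\bar x,\quad q_0=0\wedge q_i=\bar s-\bar x,\quad(\bar y-\bar x)e_i\big),\qquad\bar x,\bar y,\bar s\in[M].$$

It changes only coordinate $i$. Hence $\Phi=\Phi_1\oplus\dots\oplus\Phi_c$ represents the set of all triples.

**Lemma 8.** *Let $\mathcal N$ represent $R$, let $\Pi$ be a program, and fix $a$. By adding $O(M)$ gates with at most $M^4$ rules each, we obtain a network $\mathcal N|\Pi$ that represents*

$$\{(x,y,s)\in R\mid\Pi\text{ accepts }(x,y,s,a)\}.$$

*The arrangement of the added gates does not depend on $a$, and each of them depends on at most one coordinate of $a$.*

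*Proof.* We process the steps of $\Pi$ in order and keep its state in the tag. The invariant is that the relation of the current network $\mathcal N'$ consists of the tuples

$$(x+ue_0,\ s-x-ue_0,\ y,\ s-y),\qquad(x,y,s)\in R,$$

where $u$ is the current state on input $(x,y,s,a)$. This holds initially, with $u=0$.

Suppose that the next step reads $x_i$, $y_i$, or $s_i$. If it reads a coordinate of $a$, take $i=1$. Number the quadruples $(\bar u,\bar x,\bar y,\bar s)\in[M]^4$ by $j\in[M^4]$. Let $u_j$ be the next state when $(u,x_i,y_i,s_i)$ equals quadruple $j$. Define three gates, each with one rule for every $j$:

| Gate | $F$ | $F'$ | $d$ |
|---|---|---|---|
| $\Gamma_1$ | $p_0=j,\ p_i=\bar x$ | $q_i=\bar s-\bar x$ | $(\bar u-j)e_0$ |
| $\Gamma_2$ | $p_0=j$ | $q_i=\bar s-\bar y$ | $0$ |
| $\Gamma_3$ | $p_0=u_j$ | all of $\Omega$ | $(j-u_j)e_0$ |

By (1), the relation of $\Gamma_1\oplus\mathcal N'$ consists of the tuples $(x+je_0,\,s-x-je_0,\,y,\,s-y)$ where $(x,y,s)\in R$ and quadruple $j$ has $\bar u=u$, $\bar x=x_i$, and $\bar s=s_i$. By (2), attaching $\Gamma_2$ with $\ominus$ tests the left and top ports and leaves them unchanged. It keeps exactly the tuples with $\bar y=y_i$. Finally, $\Gamma_3$ replaces the tag $j$ by $u_j$. Thus

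$$\Gamma_3\oplus(\Gamma_2\ominus(\Gamma_1\oplus\mathcal N'))$$

satisfies the invariant for the next state.

After the last step, return $\Gamma\oplus\mathcal N'$, where $\Gamma$ has the rule $(p_0=0,\ \Omega,\ ue_0)$ for each accepting state $u$. ∎

For each $a\in[M]^{c'}$ define

$$\mathcal C_a=\big((\Phi|\Pi_1)\oplus(\Phi|\Pi_2)\big)\,\big|\,\Pi_3,$$

$$\mathcal N_a=\{(0,0,0,0)\}\ \ominus\ (\Phi\oplus\mathcal C_a\oplus\Phi)\ \ominus\ \{(s,0,0,s)\mid s\in[M]^c\}.$$

**Lemma 9.** *$\mathcal N_a$ has a solution iff some $x,y,z,s$, together with $a$, are accepted by all three programs.*

*Proof.* All tuples are balanced, and the ports of every solution are zero. By Proposition 3 every solution is tight. By (2), a tight solution exists iff $(0,s,s,0)\in\mathrm{rel}(\Phi\oplus\mathcal C_a\oplus\Phi)$ for some $s$. This is the tuple of the triple $(0,s,s)$. By (3), such an $s$ exists iff $\mathcal C_a$ represents a nonempty set. By Lemma 8 and (3), this is the stated condition. ∎

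### 5.3 Anchors

We next construct short separable permutations that occur only where we put them. Let $\Delta=2^{21}$. For a word $\alpha$ over $\{\oplus,\ominus\}$, define $W(\alpha)$ recursively. For the empty word it is $1$. The permutations $W(\oplus\alpha)$ and $W(\ominus\alpha)$ are the direct and skew sums of $\Delta$ copies of $W(\alpha)$. Let $\mathrm{lcs}$ denote the length of a longest common subsequence of two words.

**Proposition 4.** *A common pattern of $W(\alpha)$ and $W(\alpha')$ has length at most $(2\Delta)^{\mathrm{lcs}(\alpha,\alpha')}$.*

*Proof.* Use induction on $|\alpha|+|\alpha'|$. The claim is clear if one word is empty.

Suppose that the first symbols differ. The pattern is not decomposable with both signs, so one of its two occurrences lies in a single summand. Delete the first symbol of that word, which does not increase $\mathrm{lcs}$.

Suppose that the first symbols agree. Each occurrence divides the pattern, from left to right, into at most $\Delta$ segments. The common refinement has fewer than $2\Delta$ segments. Each of them is a common pattern for the two words with their first symbols deleted, and this deletion decreases $\mathrm{lcs}$ by one. ∎

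**Lemma 10.** *For every $\mu\ge3$ we can construct, in $\mu^{O(1)}$ time, separable permutations $Z_1,\dots,Z_\mu$ of equal length with the following property.*

*Let a point set be partitioned into at most $\mu$ monotone sequences, called* tracks. *Give some of the decreasing tracks distinct* colors *from $1,\dots,\mu$, and inflate every point of color $j$ by $Z_j$. Then, for every $j$, each occurrence of $Z_j$ in the result is one of the blocks of color $j$. In particular, $Z_j$ does not occur if color $j$ is unused.*

*Proof.* Let $\lambda=2^\tau$ be the smallest power of two greater than $2\mu$. We use the standard greedy construction of a deletion code (see [21]). Among the words of length $20\tau$, start with the two constant words. Repeatedly add a word whose $\mathrm{lcs}$ with every chosen word is less than $19\tau$. A chosen word excludes at most

$$\binom{20\tau}{\tau}^2 2^\tau\le(2\cdot55^2)^\tau<2^{13\tau}$$

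words. We therefore obtain at least $2^{7\tau}\ge\mu+2$ words.

Let $W_1,\dots,W_\mu$ be the permutations of $\mu$ nonconstant chosen words. They have length $h=\Delta^{20\tau}=\mu^{O(1)}$. By Proposition 4, a common pattern of two of them has length at most $(2\Delta)^{19\tau}=h/\lambda^2$. Comparison with the constant words gives the same bound for the monotone subsequences of each $W_j$.

Let $W_j'$ be the direct sum of $\lambda$ copies of $W_j$, and put

$$Z_j=(W_j'\ominus W_j')\oplus(W_j'\ominus W_j').$$

Its length is $4\lambda h$. Fix an occurrence of $Z_j$. We claim that each of its four copies of $W_j'$ sends at most $h$ points to any one track that does not have color $j$. There are two cases.

- The track has no color. Then it is monotone and receives at most $\lambda\cdot h/\lambda^2\le h$ points.
- The track has color $j'\ne j$, so it is a skew sum of copies of $Z_{j'}$. If the points come from one copy of $W_j$, there are at most $h$ of them. Otherwise they are $\oplus$-decomposable and lie in one block by Proposition 1. The $\lambda$ copies of $W_j$ and the $4\lambda$ copies of $W_{j'}$ in that block divide them into at most $5\lambda$ segments. Each segment is a common pattern of $W_j$ and $W_{j'}$. Hence there are at most $5h/\lambda\le h$ points.

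Thus at most $4\mu h<|Z_j|/2$ points go to such tracks. So a track of color $j$ exists and receives more than half of the points. These points meet both halves $W_j'\ominus W_j'$ of $Z_j$. They are therefore $\oplus$-decomposable and lie in one block.

Any point of the first half outside this block is to the lower left of a point of the second half inside it. It is therefore to the lower left of the whole block. The first half also has a point inside the block, so it would be $\oplus$-decomposable, which it is not. The second half is symmetric. Hence the occurrence lies in the block, and since their lengths agree it equals the block. ∎

### 5.4 From Networks to Permutations

Let $\mathcal N_1,\dots,\mathcal N_K$, $K\ge2$, be networks with the same $\ominus$-decomposable shape $\sigma$ and the same leftmost tile. A *variant* is a leaf position together with a tile that some network has at that position. Suppose that each variant is given as a union of one or more runs. Let $\rho$ be the total number of runs, and let $m\ge1$ bound their lengths.

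Apply Lemma 10 with $\mu=6\rho$. Give each variant two colors of its own, leaving color $\mu$ unused.

**The Text.** Replace all vectors in the tuples by their ranks, which are at most $4\rho m$. This preserves solutions. Let $\Lambda=100\rho m$, and number the leaves from left to right.

For leaf $v$, concatenate all runs of all its variants. If $(l,b,r,t)$ is the $i$th tuple of this list, put

$$x=\Lambda v+4i,\qquad y=\Lambda\sigma(v)-4i,\qquad\eta=i/(10\rho m),$$

and create the six points

$$\begin{aligned}
p_i^-&=(x-1,\ y-1),&p_i^+&=(x+1,\ y+1),\\
p_i^l&=(\Lambda(v-\tfrac12)+l+\tfrac12+\eta,\ \ y-\tfrac12),&p_i^r&=(\Lambda(v+\tfrac12)+r+\eta,\ \ y+\tfrac12),\\
p_i^b&=(x-\tfrac12,\ \ \Lambda(\sigma(v)-\tfrac12)+b+\tfrac12+\eta),&p_i^t&=(x+\tfrac12,\ \ \Lambda(\sigma(v)+\tfrac12)+t+\eta).
\end{aligned}$$

All offsets from multiples of $\Lambda/2$ have absolute value at most $5\rho m$, and $0<\eta\le1/10$. Hence no two points share an $x$- or $y$-coordinate, and the following hold.

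- (a) The six points of a tuple form $321654$, in the left-to-right order $p^l,p^-,p^b,p^t,p^+,p^r$.
- (b) Within one leaf, $p_i^-$ is to the lower left of $p_{i'}^+$ iff $i=i'$.
- (c) The open horizontal strip between $p_i^-$ and $p_i^+$ contains only $p_i^l$ and $p_i^r$. The open vertical strip between them contains only $p_i^b$ and $p_i^t$.
- (d) For tuples of horizontally consecutive leaves, $p^r$ of the first is left of $p^l$ of the second iff $r\le l$. For vertically consecutive leaves, $p^t$ of the first is below $p^b$ of the second iff $t\le b$.

The points $p^-$ of a variant form a decreasing track, and so do its points $p^+$. Give these tracks the two colors of the variant. For each run, the points of each of the other four types form a monotone track. There are at most $6\rho$ tracks in total. Inflate the colored points and call the result $T_0$.

**The Patterns.** Obtain $P_f$ from $\sigma$ by inflating each leaf by

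$$(1\ominus Z_j\ominus1)\oplus(1\ominus Z_{j'}\ominus1),$$

where $j$ and $j'$ are the colors of $p^-$ and $p^+$ in the variant that $\mathcal N_f$ uses at that leaf. Then $P_f$ is separable and $\ominus$-decomposable.

**Lemma 11.** *$P_f$ occurs in $T_0$ iff $\mathcal N_f$ has a solution.*

*Proof.* Given a solution, take the points and blocks of the chosen tuples. By (a) and (d) they form $P_f$.

Conversely, fix an occurrence of $P_f$ and a leaf. By Lemma 10, its copies of $Z_j$ and $Z_{j'}$ are the blocks of points $p_i^-$ and $p_{i'}^+$ of the correct variant. By (b) we have $i=i'$. By (c), the four remaining points of the leaf are mapped to $p_i^l,p_i^b,p_i^t,p_i^r$, in this order. Thus every leaf selects a tuple of its tile. By (d) these tuples form a solution. ∎

We combine the $K$ patterns with a sliding window, similar to those used in lower bounds for edit distance [5].

**Lemma 12.** *We can construct a separable, $\ominus$-decomposable pattern $P$ of length $K\rho^{O(1)}$ and a text $T$ of length $(m+K)\rho^{O(1)}$, such that $P$ occurs in $T$ iff some $\mathcal N_f$ has a solution. The construction takes $(m+K)\rho^{O(1)}\log(m+K)$ time.*

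*Proof.* Construct a text $U$ in the same way as $T_0$, after replacing the tile of every variant by $\{(0,0,0,0)\}$ and keeping its colors. By the proof of Lemma 11, every $P_f$ occurs in $U$. All $P_f$ use the same colors at the leftmost leaf, and $U$ has only one block of each color. By Lemma 10, $U$ therefore does not contain disjoint occurrences of two of the patterns.

Let $H=1\ominus Z_\mu$. By Lemma 10, $H$ occurs in neither $U$ nor $T_0$. Define

$$P=H\ominus P',\qquad\text{where }P'=P_1\oplus\dots\oplus P_K.$$

For $T$, start with $S_1\oplus\dots\oplus S_{2K-1}$, where $S_K=T_0$ and all other summands are copies of $U$. For $1\le j\le K$, *window* $j$ consists of $S_j,\dots,S_{j+K-1}$. It contains $T_0$ and $K-1$ copies of $U$. Insert a copy $H_j$ of $H$ immediately to the left of $S_j$ and immediately above $S_{j+K-1}$.

Suppose that $P_f$ occurs in $T_0$. In window $j=K-f+1$ the $f$th summand is $T_0$. This window therefore contains $P'$, and together with $H_j$ it contains $P$.

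Conversely, suppose that $P$ occurs in $T$. By Proposition 1, $H$ does not occur in $S_1\oplus\dots\oplus S_{2K-1}$. So some point of $H$ is mapped into some $H_j$. All points to its lower right belong to $H_j$ or to window $j$, and these two sets form a skew sum. Since $P'$ is $\oplus$-decomposable and longer than $H$, it lies in the window. Each $P_f$ lies in one summand by Proposition 1. The $K-1$ copies of $U$ hold at most one pattern each, so some $P_f$ lies in $T_0$.

Lemma 11 now gives the equivalence. The bounds on length and time follow by writing down the points and sorting them. ∎

### 5.5 Complexity of the Reduction

**Lemma 13.** *Fix $\gamma,\varepsilon\in(0,1]$ and $\xi\in\{3,4\}$. Suppose that separable pattern matching with $k\le n^\gamma$ can be solved in $O(n^{\xi+\gamma-\varepsilon})$ time. Then, for sufficiently large $c$ and $c'=\lfloor\gamma c\rfloor$, the three-program problem can be solved in $O(M^{(1-\varepsilon/10)(\xi c+c')})$ time.*

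*Proof.* The $K=M^{c'}$ networks $\mathcal N_a$ satisfy the assumptions of Section 5.4. They have $O(M)$ leaves, at most $M$ variants per leaf, and at most $M^4$ runs per variant. Thus $\rho=O(M^6)$ and $m=O(M^{c+4})$.

By Lemmas 9 and 12, there is an absolute constant $\kappa$ such that in $O(M^{c+\kappa})$ time we obtain an equivalent matching instance. Its pattern has length $O(M^{c'+\kappa})$ and its text has length $O(M^{c+\kappa})$.

By Proposition 1, replacing $T$ by $T\oplus1\oplus\dots\oplus1$ does not change the answer. Pad the text in this way to a length $n=\Theta(M^{c+\kappa/\gamma})$ with $k\le n^\gamma$. The exponent of $M$ in the total running time is at most

$$(c+\kappa/\gamma)(\xi+\gamma-\varepsilon)\le\xi c+c'+1-\varepsilon c+5\kappa/\gamma.$$

For large $c$ this is at most $\xi c+c'-\varepsilon c/2$. Since $\xi c+c'\le5c$, the claim follows. ∎

*Proof of Theorem 2.* For (i), take $\xi=4$ and $\ell=4c+c'$. After changing $M$ by two, let the graph have vertices $1,\dots,M-2$. We may assume $M\ge\ell^2$. The $\ell$ coordinates of $x,y,z,s,a$ name the vertices of a possible clique.

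A program can test whether two coordinates name adjacent vertices in two steps. It stores the first vertex in its state, reads the second, and returns to the accepting state $0$ if the test succeeds. If the test fails, or a value is not a vertex, it enters the absorbing rejecting state $M-1$. Every pair of coordinates is visible to at least one of the three programs, so together they can test all pairs. Lemma 13 now gives (i). The reduction uses only enumeration and sorting.

For (ii), take $\xi=3$, $M=2^{\lceil\nu/(3c+c')\rceil}$, and $\delta=\min\{1/(4c),\varepsilon/10\}$. Store the $\nu$ variables in the bits of the coordinates of $x,y,s,a$.

The branching program has at most $2^{\delta\nu}\le M$ nodes. Number them in topological order, starting with the source as $0$, and use them as the states of $\Pi_1$. For each nonterminal node in this order, $\Pi_1$ has a step that reads the coordinate containing the variable of that node. If the current state is that node, the step follows the appropriate edge. Otherwise it leaves the state unchanged. The accepting states are the accepting sinks. Let $\Pi_2$ and $\Pi_3$ accept everything. By Lemma 13 we decide satisfiability in $O(2^{(1-\varepsilon/10)\nu})$ time. ∎

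## 6 Conclusion

We have shown that the $O(kn^4)$ bound for separable pattern matching can be improved by a polynomial factor, and that under the combinatorial clique conjecture no combinatorial algorithm can do so. The best exponent of $n$ for unrestricted algorithms remains open. Our reduction gives evidence that it is at least $3$, while the bound in Theorem 1 would be $15/4$ if $\omega=2$. A natural next question is whether two monotone relations can be multiplied in $N^{\omega+1+o(1)}$ time.

## References

[1] A. Abboud, A. Backurs, and V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *SIAM J. Comput.*, 47(6), 2018.

[2] A. Abboud, T. D. Hansen, V. Vassilevska Williams, and R. Williams. Simulating branching programs with edit distance and friends. In *Proc. STOC*, 2016.

[3] M. H. Albert, R. E. L. Aldred, M. D. Atkinson, and D. A. Holton. Algorithms for pattern involvement in permutations. In *Proc. ISAAC*, 2001.

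[4] J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou. More asymmetry yields faster matrix multiplication. In *Proc. SODA*, 2025.

[5] A. Backurs and P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). In *Proc. STOC*, 2015.

[6] O. Ben-Eliezer and T. Even. Range queries for permutation pattern matching: Separations, equivalences, and applications. arXiv:2610.25467, 2026.

[7] B. A. Berendsohn, L. Kozma, and D. Marx. Finding and counting permutations via CSPs. *Algorithmica*, 83, 2021.

[8] P. Bille and I. L. Gørtz. The tree inclusion problem: In linear space and faster. *ACM Trans. Algorithms*, 7(3), 2011.

[9] P. Bose, J. F. Buss, and A. Lubiw. Pattern matching for permutations. *Inf. Process. Lett.*, 65(5), 1998.

[10] K. Bringmann, F. Grandoni, B. Saha, and V. Vassilevska Williams. Truly sub-cubic algorithms for language edit distance and RNA-folding via fast bounded-difference min-plus product. In *Proc. FOCS*, 2016.

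[11] T. M. Chan, V. Vassilevska Williams, and Y. Xu. Fredman's trick meets dominance product. In *Proc. STOC*, 2023.

[12] S. Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.

[13] S. Guillemot and D. Marx. Finding small patterns in permutations in linear time. In *Proc. SODA*, 2014.

[14] L. Ibarra. Finding pattern matchings for permutations. *Inf. Process. Lett.*, 61(6), 1997.

[15] V. Jelínek and J. Kynčl. Hardness of permutation pattern matching. In *Proc. SODA*, 2017.

[16] M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[17] D. Marx and A. Sidiropoulos. The limited blessing of low dimensionality. In *Proc. SoCG*, 2014.

[18] J. Matoušek. Computing dominances in $E^n$. *Inf. Process. Lett.*, 38(5), 1991.

[19] B. E. Neou, R. Rizzi, and S. Vialette. Pattern matching for separable permutations. In *Proc. SPIRE*, 2016.

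[20] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

[21] L. J. Schulman and D. Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. *IEEE Trans. Inf. Theory*, 45(7), 1999.

[22] P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

[23] R. Yuster. Efficient algorithms on sets of permutations, dominance, and real-weighted APSP. In *Proc. SODA*, 2009.
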